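\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\init}{\mathcal{F}_0}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\sigmab}{\sigma_{\mathcal{B}}}
\newcommand{\sigmad}{\sigma_{\mathcal{D}}}
\newcommand{\bgnf}{\mathsf{BaseGNF}}
\newcommand{\bcgnf}{\mathsf{BaseCovGNF}}
\newcommand{\qatc}{\mathsf{QAtc}}
\newcommand{\qatr}{\mathsf{QAtr}}
\newcommand{\qalin}{\mathsf{QAlin}}
\newcommand{\twoexp}{\mathsf{2EXPTIME}}
\newcommand{\conp}{\mathsf{CoNP}}
\newcommand{\start}{\mathsf{Start}}
\DeclareMathOperator{\elems}{elems}
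\DeclareMathOperator{\arity}{arity}
\DeclareMathOperator{\cl}{cl}

\title{Query Answering with Transitive and Linear-Ordered Data:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Amarilli, Benedikt, Bourhis, and Vanden Boom that query answering under guarded negation constraints with transitive closure is in $\twoexp$, provided that closure atoms do not serve as guards. We give a short, self-contained proof of the full theorem, without automata, tree encodings, or bisimulation games. The algorithm is an elimination procedure, and its correctness rests on one counting lemma and one lemma about gluing homomorphisms. The same procedure gives the $\conp$ bound on data complexity, and a direct reduction gives both bounds for linear orders.
\end{abstract}

\section{Introduction}

In \emph{query answering}, we are given some facts, some constraints, and a query, and we ask if the query holds in every extension of the facts that obeys the constraints. Guarded logics make this problem decidable, but they cannot speak about reachability. For example, they can say that each task depends on some task, but not that the dependencies are acyclic. The latter is written $\neg\exists x\,\mathsf{dep}^+(x,x)$, where $\mathsf{dep}^+$ is the transitive closure of $\mathsf{dep}$.

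\citet{abbv} showed that such closure atoms can be added to the guarded negation fragment of \citet{gnf} at no cost in complexity, as long as they are not used as guards. They call the resulting logic $\bgnf$. Their main theorem, Theorem~3.1 of their paper, places query answering for $\bgnf$ in $\twoexp$. Our goal is to prove this theorem by elementary means.

\subsection{State of the Art}

We first review the proofs based on \emph{automata}. \citet{abbv} obtain countable tree-like models from a L\"owenheim--Skolem theorem for fixpoint logic and an unravelling, which they justify by a bisimulation game. They encode these models as binary trees and compile formulas into two-way alternating parity automata. The compilation goes to one-way automata by the theorem of \citet{vardi}, and comes back by a localization construction that avoids an exponential cost at each negation.

\citet{jlms} also use tree-like models and automata, for unary negation with regular path expressions. More recently, \citet{ffn} proved a $\twoexp$ bound for guarded negation transitive closure logic, which is more expressive than $\bgnf$. They reduce guarded negation to unary negation, and then reduce to the emptiness problem for two-way alternating parity automata.

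We next turn to more \emph{combinatorial} arguments, which apply to other problems. \citet{dk} decide finite satisfiability for unary negation with transitive relations, and for a one-dimensional base-guarded extension. Their relations are only required to be transitive, so a transitive fact need not be witnessed by a path of base facts. \citet{bbmt} use the chase to answer conjunctive regular path queries under guarded existential rules. Their rules contain neither disjunction nor path atoms.

\subsection{Contributions}

We prove the theorem of \citet{abbv} with no added restriction. Arities are unbounded, equality is allowed, and closure atoms may occur in the facts, in the query, and with either polarity in the constraints.

\begin{itemize}
\item For \emph{transitive closure}, we first pass to rules with a single body atom, so that each fact can be expanded independently of the others. We annotate a fact with a set of facts of exponential size, which bounds the small patterns that its expansion may contain. We then eliminate the annotated facts that cannot be expanded within their bound.

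The annotations are only upper bounds, so they can be cut out of an \emph{arbitrary} model. This is why we need no tree-like model property. They are compared by homomorphisms, so we never decompose a query or compile a formula. The proof invokes no external theorem, and it also gives the $\conp$ data complexity bound, for which \citet{abbv} use a separate argument with pebble games.

\item For \emph{linear orders}, we derive the second decidability theorem of \citet{abbv} from the first, by stating acyclicity with a closure atom.
\end{itemize}

The ingredients have well-known ancestors. The normal form is a Scott-style renaming of subformulas, as used for guarded negation by \citet{gnf}. Elimination with an inner loop for eventualities is the method of \citet{pratt} for dynamic logic. Our preorder and our two lemmas are modelled on the bounded homomorphism preorders over a set of parameters of \citet{rossman}, with their bounded representatives and their behaviour under gluing. Cutting a path where it crosses an interface is standard, and occurs in \citet{jlms} and in the data complexity proof of \citet{abbv}. The closest counterpart of our annotations is the notion of \emph{declaration} of \citet{dk}, which records absent patterns and is checked locally. What we add is a notion of small pattern that survives the cutting of paths and has only exponentially many instances, and the observation that this is enough for the whole theorem.

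\subsection{Organization}

Section~\ref{sec:prelim} defines the problems and the normal form. Section~\ref{sec:trans} proves the main theorem, and Section~\ref{sec:lin} applies it to linear orders.

\section{Preliminaries}\label{sec:prelim}

A \emph{signature} $\sigma$ is a finite set of relations, divided into \emph{base} relations $\sigmab$ and binary \emph{distinguished} relations $\sigmad$. We count it as part of the input, with arities in unary. A \emph{fact} has the form $S(\vec a)$ with $S\in\sigma$. Sets of facts may be infinite. We write $\elems(A)$ for the set of elements occurring in a set of facts $A$, and likewise for a single fact. Formulas have no constants, and when they are evaluated in $A$ their variables range over $\elems(A)$.

A \emph{homomorphism} from $A$ to $B$ is a map $h$ on $\elems(A)$ that sends each fact of $A$ to a fact of $B$. It \emph{fixes} a set $X$ if $h(x)=x$ for all $x\in X\cap\elems(A)$.

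A formula is \emph{positive} if it is built from atoms and equalities by $\wedge$, $\vee$, and $\exists$. Boolean unions of conjunctive queries (UCQs) are positive sentences. We use two properties of a positive formula $\theta$, both immediate by induction on $\theta$:
\begin{itemize}
\item[(P1)] It is preserved by homomorphisms, and in particular by adding facts.
\item[(P2)] If $A\models\theta(\vec a)$, then there is $P\subseteq A$ with at most $|\theta|$ facts such that $\theta(\vec a)$ holds in every superset of $P$ whose elements include $\vec a$. (Keep one fact for each atom used, and one fact containing the witness for each quantified variable used.)
\end{itemize}

\subsection{Problems Considered}

The input consists of a finite set of facts $\init$, a finite set of sentences $\Sigma$ that we identify with its conjunction, and a positive sentence $Q$. A \emph{counterexample} is a set of facts $M\supseteq\init$ that satisfies $\Sigma\wedge\neg Q$ and respects the semantics of $\sigmad$. Each of the following problems asks whether no counterexample exists.
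\begin{itemize}
\item In $\qatc(\init,\Sigma,Q)$, each distinguished relation has the form $R^+$ for a binary base relation $R$, and must be the transitive closure of $R$. We call a set of facts with this property \emph{proper}.
\item In $\qatr(\init,\Sigma,Q)$, each distinguished relation must be transitive.
\item In $\qalin(\init,\Sigma,Q)$, each distinguished relation must be a strict linear order on $\elems(M)$.
\end{itemize}
Unless we say otherwise, we work with $\qatc$.

The \emph{closure} $\cl(A)$ is obtained from $A$ by adding $R^+(a,b)$ whenever some nonempty directed path of $R$-facts and $R^+$-facts of $A$ leads from $a$ to $b$. Closure is monotone, adds neither elements nor base facts, and makes each $R^+$ transitive. If $M$ is proper then $\cl(M)=M$.

\subsection{Guarded Logics}

A \emph{base-guard} for some variables is a base atom or an equality in which they all occur. The formulas of $\bgnf$ are built from atoms over $\sigma$ and equalities by $\wedge$, $\vee$, $\exists$, and the \emph{guarded negations} $\alpha\wedge\neg\chi$, where $\alpha$ is a base-guard for the free variables of $\chi$. Sentences may also be negated without a guard.

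\subsection{Conversion into Normal Form}

A \emph{rule} is a sentence $\forall\vec x\,(\alpha(\vec x)\to\theta(\vec x))$, where $\alpha$ is a base-guard for $\vec x$ and $\theta$ is positive. We omit the universal quantifiers.

\begin{proposition}\label{prop:nf}
Given $\Sigma$ in $\bgnf$ and a UCQ $Q$ over $\sigma$, we can compute in polynomial time a set of rules $\Gamma$ and a positive sentence $q$ such that, for every $\init$ over $\sigma$,
\[
\qatc(\init,\Sigma,Q)\quad\text{iff}\quad\qatc(\init\cup\{\start\},\Gamma,q).
\]
Here $\Gamma$ and $q$ may use new base relations, including the nullary relation $\start$.
\end{proposition}

\begin{proof}
Use $\start$ as the guard of each negated sentence that lacks one. For each subformula $\gamma=\alpha\wedge\neg\chi$ of $\Sigma$, let $\vec x$ list the variables of $\alpha$, and take a new base relation $Y_\gamma$ of arity $|\vec x|$. For a subformula $\psi$ of $\Sigma$, let $\psi^\circ$ be the positive formula obtained by replacing each outermost guarded negation $\gamma$ in $\psi$ by $\alpha\wedge Y_\gamma(\vec x)$. The rules of $\Gamma$ are
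\begin{align}
\start&\to\Sigma^\circ,\label{r1}\\
\alpha&\to Y_\gamma(\vec x)\vee\chi^\circ\qquad\text{for each }\gamma=\alpha\wedge\neg\chi,\label{r2}\\
x=x&\to\textstyle\bigvee_{S\in\sigma}\ \bigvee_{1\le i\le\arity(S)}\exists\vec y\,(S(\vec y)\wedge x=y_i),\label{r3}
\end{align}
and the query is $q:=Q\vee\bigvee_{\gamma=\alpha\wedge\neg\chi}\exists\vec x\,(Y_\gamma(\vec x)\wedge\chi^\circ)$.

Given a counterexample to the original problem, add $\start$, and add $Y_\gamma(\vec a)$ whenever $\gamma(\vec a)$ holds. Each $\psi^\circ$ is then equivalent to $\psi$, so we have a counterexample to the new problem.

Conversely, take a counterexample to the new problem. By \eqref{r2} and the failure of $q$, the formula $\alpha\wedge Y_\gamma(\vec x)$ is equivalent there to $\alpha\wedge\neg\chi^\circ$. By induction, each $\psi^\circ$ is equivalent to $\psi$. So $\Sigma$ holds by~\eqref{r1}, and $Q$ fails because $q$ does. Now delete the facts of the new relations. By \eqref{r3} no element disappears, so we obtain a counterexample to the original problem.
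\end{proof}

\section{Decidability Results for Transitivity}\label{sec:trans}

We can now state and prove the main theorem.

\begin{theorem}[\citealp{abbv}]\label{thm:main}
The problem $\qatc(\init,\Sigma,Q)$, for finite sets of facts $\init$, $\bgnf$ constraints $\Sigma$, and UCQs $Q$, is in $\twoexp$.
\end{theorem}

\subsection{Deciding $\qatc$ by Elimination}

By Proposition~\ref{prop:nf}, it suffices to decide $\qatc(\init,\Gamma,q)$ for rules $\Gamma$ and a positive sentence $q$. Let $n$ be the total size of $\Gamma$, $q$, and the signature. In particular, $n$ bounds the number of relations and their arities. We set
\[
k:=4n^3,\qquad N:=2k\cdot\big(n(2k)^n+1\big)^k\cdot 2^{4nk^2}.
\]
Thus $N$ is exponential in a polynomial of $n$, and does not depend on $\init$.

\subsubsection{Comparing Sets of Facts}

\begin{definition}
Let $X$ be a finite set of elements. A set of facts is \emph{$X$-small} if it has at most $k$ base facts and at most $k$ elements outside $X$. We write $A\preceq_X B$ if every $X$-small subset of $\cl(A)$ has a homomorphism to $\cl(B)$ that fixes $X$.
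\end{definition}

The definition deliberately does not count distinguished facts, since cutting a path into pieces will increase their number. When the subscript of $\preceq$ is a fact or a set of facts, it stands for the corresponding set of elements. We record three properties.
\begin{itemize}
\item[(O1)] \emph{The relation $\preceq_X$ contains $\subseteq$ and is transitive.} Indeed, the image of an $X$-small set under a homomorphism that fixes $X$ is $X$-small.
\item[(O2)] \emph{If $A\preceq_X B$ and $X'\cap\elems(A)\subseteq X$, then $A\preceq_{X'}B$.} Indeed, an $X'$-small subset of $\cl(A)$ is $X$-small, and a homomorphism from it that fixes $X$ also fixes $X'$.
\item[(O3)] \emph{If $A\preceq_X B$ and $\cl(A)\models q$, then $\cl(B)\models q$.} Indeed, by (P2), $q$ holds in a subset of $\cl(A)$ with at most $n$ facts and $n^2$ elements. This subset is $X$-small, so (P1) applies.
\end{itemize}

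\subsubsection{The Elimination Procedure}

An \emph{annotated fact} is a pair $(f,B)$, where $B$ is a set of facts with at most $N$ elements and $f\in B$. The procedure maintains a set $\calS$ of annotated facts, some of which are \emph{marked}. It identifies isomorphic annotated facts, so $\calS$ is finite.

\begin{definition}
A \emph{support} for $(f,B)$ is a pair $(W,C)$ of sets of facts, with $f\in W\subseteq C$, such that:
\begin{itemize}
\item[(S1)] $(g,C)\in\calS$ for every $g\in W$;
\item[(S2)] $C\preceq_f B$;
\item[(S3)] for every rule $\alpha\to\theta$ of $\Gamma$ and every $\vec a$ with $\{f\}\models\alpha(\vec a)$, we have $W\models\theta(\vec a)$;
\item[(S4)] if $f=R^+(a,b)$, then either $R(a,b)\in W$, or there is $c$ such that $R(a,c)$ and $R^+(c,b)$ are in $W$ and $(R^+(c,b),C)$ is already marked.
\end{itemize}
\end{definition}

Intuitively, $W$ is one step in the expansion of $f$, and $C$ bounds all later steps. A support remains a support if we injectively rename the elements of $C$ while keeping those of $f$ fixed.

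Initially, $\calS$ contains all annotated facts. A \emph{round} consists of three steps:
\begin{enumerate}
\item Erase all marks.
\item While some unmarked member of $\calS$ has a support, mark it.
\item Delete the unmarked members from $\calS$.
\end{enumerate}
We perform rounds until one of them deletes nothing, and we call the final set $\calS^*$.

\begin{example}
Let $\Gamma=\emptyset$, $\init=\{R^+(a,b),U(b)\}$, and $q=\exists xy\,(R(x,y)\wedge U(y))$. The query is entailed, since some $R$-fact must enter $b$. Let $B=\{R^+(a,b),R(a,a)\}$. Without the marking requirement in (S4), the pair $(B,B)$ would support $(R^+(a,b),B)$ in every round, with $c=a$, although no $R$-fact of $B$ enters $b$. The marks prevent a path from being postponed forever in this way.
\end{example}

\begin{proposition}\label{prop:correct}
There is a counterexample to $\qatc(\init,\Gamma,q)$ iff there is a family $(B_f)_{f\in\init}$ such that each $(f,B_f)$ is in $\calS^*$ and $\cl\big(\bigcup_{f\in\init}B_f\big)\not\models q$.
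\end{proposition}

We prove this in Section~\ref{sec:correct}. The theorem then follows by exhaustive search.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Represent annotated facts over the elements $1,\dots,N$. There are at most $m:=nN^n$ facts over these elements, and $m$ is singly exponential. So there are at most $m2^m$ annotated facts. This also bounds the number of rounds that delete something, and the number of markings in a round.

By renaming, we can look for supports over the same $N$ elements, which leaves at most $4^m$ candidates. We test isomorphism by trying $N!$ permutations, (S2) by trying at most $2^m$ subsets and $N^N$ maps, and (S3) by direct evaluation. Hence $\calS^*$ is computed in doubly exponential time.

A family as in Proposition~\ref{prop:correct} uses at most $N|\init|$ elements. We can therefore search for it over a fixed set of that size containing $\elems(\init)$. There are at most $m':=n(N|\init|)^n$ facts over this set, and so at most $2^{m'|\init|}$ families. Testing all of them takes doubly exponential time.
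\end{proof}

\subsection{Correctness of Elimination (Proof of Proposition~\ref{prop:correct})}\label{sec:correct}

Each direction uses one lemma. The Summary Lemma extracts annotations from a counterexample, and the Gluing Lemma lets us assemble a counterexample from supports.

\subsubsection{Summary Lemma}

\begin{lemma}[Summary Lemma]
Let $M$ be proper and let $|X|\le k$. There is $B\subseteq M$ with at most $N$ elements such that $M\preceq_X B$ and $B$ contains every fact of $M$ whose elements all lie in $X$.
\end{lemma}

\begin{proof}
Call two $X$-small sets equivalent if they differ by a bijective renaming of their elements outside $X$. Every class has a member over $X$ and $k$ further elements chosen once and for all. Over these at most $2k$ elements, there are at most $n(2k)^n$ base facts, of which an $X$-small set contains at most $k$. There are at most $4nk^2$ distinguished facts, because these are binary. So there are at most $N/(2k)$ classes.

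From each class that contains a subset of $M$, choose one such subset, and let $B$ be the union of the chosen sets. Each of them has at most $2k$ elements, so $B$ has at most $N$. Every $X$-small subset of $\cl(M)=M$ is equivalent to a subset of $B$, so $M\preceq_X B$. Finally, if $g\in M$ has all its elements in $X$, then $\{g\}$ is alone in its class, so $g\in B$.
\end{proof}

\subsubsection{Gluing Lemma}

\begin{lemma}[Gluing Lemma]
Let $(A_i)_{i\in I}$ be sets of facts with $\elems(A_i)\cap\elems(A_j)\subseteq X$ for $i\ne j$. If $A_i\preceq_X B$ for every $i$, then $\bigcup_i A_i\preceq_X B$.
\end{lemma}

\begin{proof}
Let $P$ be an $X$-small subset of $\cl(\bigcup_i A_i)$, and let $Z:=X\cup\elems(P)$. Let $P_i$ consist of the base facts of $P\cap A_i$, together with \emph{all} distinguished facts of $\cl(A_i)$ whose elements lie in $Z$. Then $P_i$ is an $X$-small subset of $\cl(A_i)$, so it has a homomorphism $h_i$ to $\cl(B)$ that fixes $X$. An element outside $X$ occurs in at most one $P_i$. Hence there is a map $h$ on $Z$ that is the identity on $X$ and extends every $h_i$. We check that $h$ sends $P$ into $\cl(B)$.

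Each base fact of $P$ lies in some $P_i$, so its image is in $\cl(B)$. For a fact $R^+(a,b)\in P$, take a nonempty path of $R$-facts and $R^+$-facts of $\bigcup_i A_i$ from $a$ to $b$. Assign to each edge an index $i$ such that $A_i$ contains it, and cut the path wherever the index changes. Each cut point occurs in two of the $A_i$, so it lies in $X$. Thus each piece is a path within a single $A_i$, from some $c\in Z$ to some $d\in Z$. This gives $R^+(c,d)\in P_i$, and so $R^+(h(c),h(d))\in\cl(B)$. Since $R^+$ is transitive in $\cl(B)$, we conclude that $R^+(h(a),h(b))\in\cl(B)$.
\end{proof}

\subsubsection{Forward Direction of the Correctness Proof}

Let $M$ be a counterexample. Call an annotated fact $(f,B)$ \emph{realized} if $B\subseteq M$ and $M\preceq_f B$. The Summary Lemma gives a realized $(f,B_f)$ for each $f\in\init$. The set $\cl(\bigcup_f B_f)$ is contained in $M$, so it violates $q$. It remains to show that realized annotated facts are never deleted.

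Suppose that they all belong to $\calS$ at the start of a round, and consider the moment when step~2 of this round stops. For $f\in M$, let $\ell(f)$ be $0$ if $f$ is a base fact, and the length of a shortest nonempty $R$-path from $a$ to $b$ in $M$ if $f=R^+(a,b)$. We show by induction on $\ell(f)$ that every realized $(f,B)$ is marked. As step~2 has stopped, it is enough to exhibit a support.

We build $W\subseteq M$ starting from $\{f\}$.
\begin{itemize}
\item For each rule $\alpha\to\theta$ and each $\vec a$ with $\{f\}\models\alpha(\vec a)$, we have $M\models\theta(\vec a)$, and we add the at most $|\theta|$ facts given by (P2). There is at most one such $\vec a$ if $\alpha$ is a base atom, and at most $n$ if $\alpha$ is an equality. So we add at most $n^2$ facts in total.
\item If $f=R^+(a,b)$, we add the first edge $R(a,c)$ of a shortest nonempty $R$-path from $a$ to $b$. If $\ell(f)>1$, we also add $R^+(c,b)$, for which $\ell$ is smaller.
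\end{itemize}
Then $W$ has at most $n(n^2+3)\le k$ elements. The Summary Lemma gives $C$ with at most $N$ elements such that $W\subseteq C\subseteq M$ and $M\preceq_W C$.

By (O2), $(g,C)$ is realized for every $g\in W$, which gives (S1). We have $C\subseteq M\preceq_f B$, which gives (S2). Condition (S3) holds by construction, and (S4) holds by construction and the induction hypothesis. So $(W,C)$ is a support for $(f,B)$.

\subsubsection{Backward Direction of the Correctness Proof}

Let $(B_f)_{f\in\init}$ be as in the proposition, and let $B_0:=\bigcup_f B_f$. In the last round, $\calS=\calS^*$ and every member was marked by means of some support.

We build a forest labelled by members of $\calS^*$. It has one root $(f,B_f)$ for each $f\in\init$. To expand a node $(f,B)$, take the support $(W,C)$ with which it was marked in the last round. Rename the elements of $C$ outside $f$ to fresh ones, used by no root and created at no other node. Then give the node one child $(g,C)$ for each $g\in W$. By (S1), we can go on to expand every node.

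We call $f$ \emph{the fact of} a node labelled $(f,B)$. Let $A$ be the set of the facts of all nodes; the annotations are not included. We claim that $M:=\cl(A)$ is a counterexample. It clearly contains $\init$.

\paragraph{The rules hold.}
Let $\alpha\to\theta$ be a rule with $M\models\alpha(\vec a)$. The guard $\alpha$ is a base atom or an equality, and closure adds neither base facts nor elements. So $\{f\}\models\alpha(\vec a)$ for the fact $f$ of some node. (This is where base-guardedness is needed.) By (S3), the set $W\subseteq M$ used to expand this node satisfies $\theta(\vec a)$, and hence so does $M$.

\paragraph{The set $M$ is proper.}
It suffices to show that, for each node labelled $(R^+(a,b),B)$, there is a nonempty $R$-path from $a$ to $b$ in $A$. We use induction on the time at which the label was marked in the last round. By (S4), either $R(a,b)\in A$, or $R(a,c)\in A$ and some child has a label $(R^+(c,b),C)$ that was marked earlier. In the second case, we prepend $R(a,c)$ to the path for that child.

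\paragraph{The query fails.}
For a node $v$, let $A_v^d$ be the set of the facts of $v$ and of its descendants at distance at most $d$. We show by induction on $d$ that
\begin{equation}\label{eq:inv}
A_v^d\preceq_f B\qquad\text{for every node $v$, where $(f,B)$ is the label of $v$.}
\end{equation}
For $d=0$, this holds because $f\in B$. For the inductive step, let $(W,C)$ be the support used to expand $v$. As $f\in W$, the set $A_v^{d+1}$ is the union of the $A_u^d$ over the children $u$ of $v$.

If a child $u$ has label $(g,C)$, then every element of $A_u^d$ outside $g$ was created at $u$ or below. So $A_u^d$ meets $\elems(W)$ only in $\elems(g)$, and the sets for different children share only elements of $W$. The induction hypothesis gives $A_u^d\preceq_g C$, and hence $A_u^d\preceq_W C$ by (O2). The Gluing Lemma now gives $A_v^{d+1}\preceq_W C$. By (O2) and (S2), we get $A_v^{d+1}\preceq_f C\preceq_f B$, which proves \eqref{eq:inv}.

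We apply the same step once more to the roots, with $\init$ in place of $W$ and $B_0$ in place of $C$. For a root $v$ with fact $f$, we have $A_v^d\preceq_f B_f\subseteq B_0$. So the union $A^d$ of the sets $A_v^d$ over all roots satisfies $A^d\preceq_{\init}B_0$. By (O3), no $\cl(A^d)$ satisfies $q$. Since paths are finite, $M$ is the increasing union of the sets $\cl(A^d)$, so $M\not\models q$ by (P2).

Thus $M$ is a counterexample, and Proposition~\ref{prop:correct} is proved. \qed

\subsection{Data Complexity and Consequences for $\qatr$}

Two further results of \citet{abbv} now follow at once.

\begin{corollary}\label{cor:data}
For a fixed signature, fixed $\bgnf$ constraints $\Sigma$, and a fixed UCQ $Q$, the problem $\qatc(\init,\Sigma,Q)$ is in $\conp$.
\end{corollary}

\begin{proof}
Here $q$, $N$, and $\calS^*$ are fixed. A family as in Proposition~\ref{prop:correct} consists of $|\init|$ sets with a bounded number of facts each. We can guess it, test membership in $\calS^*$, compute the closure, and evaluate $q$ in nondeterministic polynomial time.
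\end{proof}

\begin{corollary}
Theorem~\ref{thm:main} and Corollary~\ref{cor:data} also hold for $\qatr$.
\end{corollary}

\begin{proof}
Following \citet{abbv}, regard each distinguished relation $T$ as $R^+$ for a new base relation $R$. A $\qatr$ counterexample becomes a $\qatc$ counterexample if we make $R$ equal to $T$. Conversely, deleting the $R$-facts from a $\qatc$ counterexample loses no element and leaves $T$ transitive.
\end{proof}

\section{Decidability Results for Linear Orders}\label{sec:lin}

We now consider $\qalin$. An occurrence of a distinguished atom is \emph{covered} if it, or its negation, is a conjunct of a conjunction that has a base-guard for its variables as another conjunct. The fragment $\bcgnf$ consists of the $\bgnf$ formulas in which all distinguished atoms under an odd number of negations are covered. A UCQ is \emph{base-covered} if all its distinguished atoms are covered.

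\begin{theorem}[\citealp{abbv}]
The problem $\qalin(\init,\Sigma,Q)$, for $\bcgnf$ constraints $\Sigma$ and base-covered UCQs $Q$, is in $\twoexp$, and in $\conp$ in data complexity.
\end{theorem}

We keep two ideas from the original proof: imposing totality only on guarded pairs, and using the theorem of \citet{szpilrajn} that every strict partial order on a set extends to a strict linear order on that set. The original proof also derives acyclicity from approximate transitivity axioms, by analysing paths in special tree decompositions. With closure atoms, we can simply assert it.

\begin{proof}
We reduce to $\qatc$. Make each order symbol $<$ a base relation, with a new distinguished relation $<^+$. Obtain $\Sigma'$ from $\Sigma$ by adding the $\bgnf$ sentences
\[
\neg\exists x\,(x<^+x)\qquad\text{and}\qquad
\neg\exists\vec x\,\big(S(\vec x)\wedge\neg(x_i=x_j\vee x_i<x_j\vee x_j<x_i)\big)
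\]
for every order symbol $<$, every original base relation $S$, and all positions $i,j$ of $S$. This takes polynomial time and does not depend on $\init$. By Theorem~\ref{thm:main} and Corollary~\ref{cor:data}, it suffices to show that $\qalin(\init,\Sigma,Q)$ holds iff $\qatc(\init,\Sigma',Q)$ does.

A counterexample to the first problem gives one to the second if we make $<^+$ equal to $<$. Conversely, let $M$ be a counterexample to the second. Each $<^+$ is a strict partial order on $\elems(M)$. Obtain $M'$ by interpreting each $<$ as a strict linear order extending $<^+$, and dropping $<^+$. Then $M'$ contains $\init$ and has the same elements as $M$.

Suppose that $a=b$, or that $a$ and $b$ occur together in a fact of an original base relation. Then $a<b$ has the same truth value in $M$ and $M'$. Indeed, if $a=b$, it is false in both. Otherwise $M$ contains $a<b$ or $b<a$, and $M'$ keeps this fact and cannot contain its reverse.

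In $\Sigma\wedge\neg Q$, every order atom under an odd number of negations is covered. Replacing it by its conjunction with its guard therefore gives an equivalent sentence. By the previous paragraph, these conjunctions have the same truth values in $M$ and $M'$. All other order atoms occur positively, and the relations $<$ have only grown. So $M'\models\Sigma\wedge\neg Q$.
\end{proof}

\section{Conclusion}

We have obtained the $\twoexp$ and $\conp$ upper bounds of \citet{abbv} for transitive closure, transitivity, and linear orders from a single elimination procedure. Their lower bounds show that both are optimal. We have not revisited those lower bounds, their undecidability results, or their polynomial data complexity bound for base-covered rules.

Our counting uses the fact that distinguished relations are binary. We leave open whether an equally short argument handles closures of arbitrary guarded formulas, as in the logic of \citet{ffn}. Our counterexamples may also be infinite, so the method does not address entailment over finite sets of facts.

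\end{document}
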